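\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tG}{\widetilde G}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Flips for arbitrary $k$]{Coherent systems of genus 0:\\
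Flips and Hodge polynomials for arbitrary $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead described the flips between the moduli spaces of
$\alpha$-stable coherent systems of type $(n,d,1)$ on the projective line and
obtained a recursion for their Hodge polynomials. We identify each of these
spaces and show that its Hodge polynomial is a product of two Gaussian binomial
coefficients. For every type $(n,d,k)$ and every $\alpha$, we describe the
flips and express the Hodge polynomial in closed form through those for $k=1$.
The (intersection) Betti numbers are non-decreasing in $\alpha$ while
$(2n-k)\alpha\le d+n$ and non-increasing afterwards, and a non-trivial flip
preserves the Hodge polynomial if and only if $(2n-k)\alpha=d+n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $n$ and degree $d$ on a smooth projective
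curve and $V$ a $k$-dimensional space of sections of $E$. One calls $(E,V)$ a
{\it coherent system of type} $\gamma=(n,d,k)$. It is {\it $\alpha$-stable}
({\it $\alpha$-semistable}) if its {\it $\alpha$-slope}
$$
\mu_\alpha(\gamma)=\frac{d+\alpha k}{n}
$$
is greater than (at least) that of each proper subsystem. We write
$G(\alpha;\gamma)$ for the moduli space of $\alpha$-stable systems and
$\tG(\alpha;\gamma)$ for the projective moduli space of $\alpha$-semistable
ones. These spaces change, by {\it flips}, only at finitely many {\it critical
values} of $\alpha$.

For genus $0$ their study was begun by Lange and Newstead in \cite{ln1,ln2};
see also \cite{nt}. The paper \cite{ln3} deals with $k=1$. If $d=na-t$ with
$0\le t<n$, there is then one moduli space $G_e$ for each interval
$en+t<\alpha<(e+1)n+t$. The main results \cite[Theorems 3.5 and 5.1]{ln3} are
a stratification of the flip loci and a recursion for the Hodge polynomials
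$\epsilon(G_e)$. The recursion is solved there for $n=2$ and for $e=0$,
$t\le 2$. In \cite[8.2]{ln3} the authors ask for a simple formula for
$\epsilon(G_0)$ when $t\ge3$ and for a geometric description of $G_e$, and they
expect $\epsilon(G_e)$ to be complicated for $n\ge 3$. Later Mozgovoy and
Reineke \cite{mr2} found a formula for $k=1$ in any rank and genus, as a sum of
rational functions over the compositions of $n-1$. Our aim is to answer the
questions of \cite{ln3} and to remove the hypothesis $k=1$ from both of its
main results.

Section 2 translates coherent systems into representations of a quiver. In
section 3 we describe the flips for all $k$ (Theorem \ref{flips}). The sign of
$d+n-(2n-k)\alpha$ decides which of the two flip loci is the smaller, and we
find all irreducible components of that one. In section 4 we obtain the moduli
spaces as quotients by $PGL_k$ of explicit subvarieties of products of two
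Grassmannians (Theorem \ref{model}). For $k=1$ this identifies $G_e$. In
section 5 we deduce that, with $q=uv$,
$$
\epsilon(G_e)=\qb{(e+1)n+t-1}{n-1}_q\,\qb{a-t-(n-1)e+1}{n}_q ,
$$
and we express $\epsilon(G(\alpha;n,d,k))$ in terms of these polynomials
(Theorem \ref{hodge}). No coprimality is assumed and $\alpha$ may be critical.
In section 6 we show that the Betti numbers are unimodal functions of $\alpha$
and determine which flips preserve the Hodge polynomial (Theorem
\ref{variation}). Section 7 contains an example with $k=2$.

We use King's moduli spaces \cite{k} and the counting methods of Reineke and
Mozgovoy--Reineke \cite{r1,r2,mr1}. Other borrowed ideas are credited where they
occur and in section 8.

From now on the curve is $\PP^1$ and the ground field is $\CC$, except that
in section 5 we also count representations over finite fields.

\section{The set up}

Let $Q$ be the quiver $1\rightrightarrows 2\leftarrow 3$. The {\it type} of a
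representation $M$ of $Q$ is
$$
(n,d,k)=(\dim M_2-\dim M_1,\ \dim M_1,\ \dim M_3).
$$
Let $\Gamma\subset\ZZ^3$ be the set of all types. Representations of type
$\gamma$ on fixed vector spaces form an affine space $R_\gamma$, with an action
of $GL_\gamma=GL_d\times GL_{d+n}\times GL_k$. The Euler form
$\dim\Hom-\dim\Ext^1$ is
\begin{equation}\label{euler}
\chi(\gamma_1,\gamma_2)=n_1n_2+n_1d_2-n_2d_1+k_1(k_2-d_2-n_2).
\end{equation}
We put $C_{ij}=-\chi(\gamma_i,\gamma_j)$ and
$\beta(\gamma)=1-\chi(\gamma,\gamma)$.

A {\it Kronecker module} is a representation with $M_3=0$. Every $M$ contains
its {\it Kronecker part} $M_1\rightrightarrows M_2$. Write $S_c=H^0(\cO(c))$
for the space of forms of degree $c$ in $x,y$. For a globally generated bundle
$E$, multiplication by $x$ and $y$ gives a Kronecker module
$H^0(E(-1))\rightrightarrows H^0(E)$, from which $E$ is recovered by the exact
sequence
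$$
0\ra H^0(E(-1))\otimes\cO(-1)\ra H^0(E)\otimes\cO\ra E\ra0 .
$$
This is an equivalence, also in families, between globally generated bundles
and those Kronecker modules whose pencil of maps is injective at every point of
$\PP^1$. We call such modules {\it bundles}. A submodule of a bundle $E$ is
again a bundle $F$, and corresponds to a map $F\ra E$ which is injective on
sections. By Kronecker's classification, an indecomposable module other than
the $\cO(c)$, $c\ge0$, has $n\le0<d$ and has no non-zero map to a bundle. These
facts hold over any field.

A coherent system with $E$ globally generated is thus a representation of $Q$
of the same type, with $M_3=V$. Given $\alpha,\mu>0$, put
$$
\theta(n,d,k)=d+\alpha k-\mu n .
$$
A representation $M$ is {\it $\theta$-semistable} if $\theta(M)=0$ and
$\theta(M')\le0$ for all $M'\subset M$. It is {\it $\theta$-stable} if moreover
$M\neq 0$ and the inequality is strict for $M'\ne0,M$.

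\begin{proposition}\label{quiver}
The $\alpha$-(semi)stable coherent systems of $\alpha$-slope $\mu$ are exactly
the non-zero $\theta$-(semi)stable representations of $Q$.
\end{proposition}

\begin{proof}
For any bundle $F$ on $\PP^1$ let $F^0$ be the sum of its summands of degree
$\ge0$. For every coherent system $(F,W)$ we have
\begin{equation}\label{trunc}
\theta(F,W)\le\theta(F^0,W),\quad\mbox{with equality only if }F=F^0 .
\end{equation}

Let $(E,V)$ be $\alpha$-(semi)stable of slope $\mu$. Then $E=E^0$ by
\eqref{trunc}. A subrepresentation $(F,W)$ gives a map $f:F\ra E$ whose kernel
has no sections, and so is zero or of negative degree. If $F'$ is the
saturation of the image, it follows that $\theta(F,W)\le\theta(F',W)$, with
equality only if $f$ is an isomorphism onto $F'$. So $(E,V)$ is
$\theta$-(semi)stable.

Conversely let $M$ be $\theta$-(semi)stable. A kernel of $M_3\ra M_2$, or a
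summand of the Kronecker part with $n\le0<d$, would be a subrepresentation with
$\theta>0$. Hence $M$ is a coherent system. For a subsystem $(F,W)$, the pair
$(F^0,W)$ is a subrepresentation, and \eqref{trunc} gives
$\alpha$-(semi)stability.
\end{proof}

Fix $\gamma=(n,d,k)$ with $n,k\ge1$. An $\alpha$-semistable system of type
$\gamma$ has slope at least $\alpha$, since a section spans a line subbundle of
degree $\ge0$. By the proposition we may therefore assume $d\ge0$. Taking
$\mu=\mu_\alpha(\gamma)$, we see that $\tG(\alpha;\gamma)$ and
$G(\alpha;\gamma)$ are King's quotients \cite{k} of the open sets of
$\theta$-semistable and $\theta$-stable points of $R_\gamma$. When non-empty,
both are irreducible and $G(\alpha;\gamma)$ is smooth of dimension
$\beta(\gamma)$.

We call $\alpha$ {\it critical} if $\theta(\gamma')=0$ for some $\gamma'$ not
proportional to $\gamma$ with $\gamma',\gamma-\gamma'\in\Gamma$; the flip at
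such a value may be trivial. The critical values are rational and finite in
number, so nothing is lost by taking $\alpha$ rational. If $\alpha$ is not
critical and $\gcd(n,d,k)=1$, then $G(\alpha;\gamma)=\tG(\alpha;\gamma)$.

\section{Determination of the flip loci}

Fix a critical value $\alpha_c$, and let $\mu$ and $\theta$ refer to
$\alpha_c$. The $\theta$-semistable representations form an abelian category
$\cC$, whose simple objects are the $\theta$-stable ones. Put
$$
\rho(\gamma')=k'-\frac kn\,n',\qquad
\kappa=\mu+1-2\alpha_c=\frac{d+n-(2n-k)\alpha_c}{n}.
$$
Replacing $\alpha_c$ by $\alpha$ adds $(\alpha-\alpha_c)\rho$ to $\theta$. Let
$\alpha_c^+$ and $\alpha_c^-$ be values just above and just below $\alpha_c$.
Then $M$ of type $\gamma$ is $\alpha_c^\pm$-stable if and only if $M\in\cC$ and
$\pm\rho(M')<0$ for all subobjects $M'\ne0,M$ in $\cC$. The same holds for
semistability, with weak inequalities. The {\it flip loci} are
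$$
G^\pm=G(\alpha_c^\pm;\gamma)\setminus G(\alpha_c^\mp;\gamma)
=G(\alpha_c^\pm;\gamma)\setminus G(\alpha_c;\gamma).
$$

If $\theta(\gamma_1)=\theta(\gamma_2)=0$, substituting
$d_i=\mu n_i-\alpha_ck_i$ in \eqref{euler} gives
\begin{equation}\label{skew}
C_{21}-C_{12}=\kappa\,(n_1k_2-n_2k_1).
\end{equation}
We call a sign $s=\pm$ {\it outer} if $s\kappa\le0$, and {\it inner} otherwise.
Since $\kappa$ depends only on $\mu$ and $\alpha_c$, the outer signs are the
same for all types occurring in $\cC$.

A point of $\tG(\alpha_c;\gamma)$ is a sum $\bigoplus\Sigma_i^{m_i}$, where the
$\Sigma_i$ are distinct simple objects of $\cC$, of types $\gamma_i$ say. The
points with given unordered list $\xi=((\gamma_i,m_i))_i$ form a smooth locally
closed subvariety $Z_\xi$, with $\dim Z_\xi\le\sum\beta(\gamma_i)$. The {\it
length} of $\xi$ is $N=\sum m_i$. Let $V_\xi^\pm$ be the inverse image of
$Z_\xi$ in $G(\alpha_c^\pm;\gamma)$. Let $Q_\xi$ be the quiver with
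$\delta_{ij}+C_{ij}$ arrows from $i$ to $j$.

\begin{proposition}\label{strata}
The map $V_\xi^\pm\ra Z_\xi$ is an \'etale locally trivial fibration. Its fibre
(possibly empty) is the moduli space of nilpotent representations of $Q_\xi$ of
dimension $(m_i)$ which are stable for the weights $\pm\rho(\gamma_i)$.
\end{proposition}

\begin{proof}
We use Luna's slice theorem in the form given in \cite{alb} and
\cite[section 3]{r3}. Over $Z_\xi$, the quotient map from the
$\theta$-semistable part of $R_\gamma$ is equivariantly \'etale locally
trivial. Its fibre is $GL_\gamma\times^{\prod GL_{m_i}}\mathcal N$, where
$\mathcal N$ is the variety of nilpotent representations of $Q_\xi$ of
dimension $(m_i)$, and subobjects in $\cC$ correspond to subrepresentations for
$Q_\xi$. Now restrict to the $\alpha_c^\pm$-stable points and divide by
$GL_\gamma$.
\end{proof}

For $k=1$ the points in question are the sums
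$\Sigma_1\oplus(\cO(\mu),0)^r$. The two fibres are then $Gr(r,C_{12})$ and
$Gr(r,C_{21})$, as in \cite[Proposition 3.4]{ln3}.

For $\kappa=0$ the next estimate is that of Meinhardt and Reineke (see
\cite{mer} and \cite[section 4]{r3}). They assume that the Euler form is
symmetric on $\cC$. We shall see that on the outer side the lack of symmetry
only improves the bound.

\begin{lemma}\label{estimate}
Let $s$ be outer and $p\in Z_\xi$, where $\xi$ has length $N$. Let
$R_p\subset R_\gamma$ be the set of $\alpha_c^s$-semistable points over $p$,
and put $f=\dim R_p-\dim GL_\gamma+1$. Then
$$
2f+\dim Z_\xi\le\beta(\gamma)-(N-1).
$$
\end{lemma}

\begin{proof}
Take a Jordan--H\"older filtration of a point of $R_p$. Denote its factors by
$\Sigma_1,\dots,\Sigma_N$, now listed with repetitions and starting with the
subobject, and their types by $\gamma_1,\dots,\gamma_N$. The numbers
$\rho_j=\rho(\gamma_1+\dots+\gamma_j)$ satisfy $s\rho_j\le0$, so
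$\kappa\rho_j\ge0$. As
$n_ik_j-n_jk_i=n_i\rho(\gamma_j)-n_j\rho(\gamma_i)$, equation \eqref{skew}
gives
\begin{equation}\label{area}
\sum_{i<j}(C_{ji}-C_{ij})=-\kappa\sum_{j=1}^{N-1}(n_j+n_{j+1})\rho_j\le0 .
\end{equation}

Let $\mathbb A\subset R_\gamma$ be the affine space of block upper triangular
representations with diagonal blocks $\Sigma_1,\dots,\Sigma_N$. It is preserved
by the group $\Pi\subset GL_\gamma$ of block upper triangular elements which
act on each $\Sigma_i$ by a scalar. Hence
$$
\dim (GL_\gamma\cdot\mathbb A)-\dim GL_\gamma\le\dim\mathbb A-\dim\Pi
=\sum_{i<j}C_{ji}-N .
$$
Finitely many such sets $GL_\gamma\cdot\mathbb A$ cover $R_p$. So by
\eqref{area},
$$
2f\le 2-2N+\sum_{i\ne j}C_{ij}
=\beta(\gamma)-\sum_{i=1}^N\beta(\gamma_i)-(N-1).
$$
Finally $\dim Z_\xi\le\sum_{i=1}^N\beta(\gamma_i)$, because every
$\beta(\gamma_i)\ge0$.
\end{proof}

\begin{cor}\label{survive}
If $s$ is outer and $G(\alpha_c^s;\gamma)\ne\emptyset$, then
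$G(\alpha_c;\gamma)\ne\emptyset$.
\end{cor}

\begin{proof}
If $N\ge2$ and $V_\xi^s\ne\emptyset$, then $f\ge0$ and
$\dim V_\xi^s\le f+\dim Z_\xi<\beta(\gamma)$.
\end{proof}

By an {\it $s$-splitting} we mean a pair $(\gamma_1,\gamma_2)$ with sum
$\gamma$ such that
$$
\theta(\gamma_i)=0,\quad G(\alpha_c;\gamma_i)\ne\emptyset\ \ (i=1,2),\quad
s\rho(\gamma_1)<0,\quad C_{21}>0 .
$$
Here $k_i=0$ is allowed. The non-split extensions
$$
0\ra\Sigma_1\ra M\ra\Sigma_2\ra0,\qquad \Sigma_i\in G(\alpha_c;\gamma_i),
$$
are $\alpha_c^s$-stable, since $\Sigma_1$ is their only non-trivial subobject
in $\cC$. They form a $\PP^{C_{21}-1}$-fibration $Y(\gamma_1,\gamma_2)$ over
$G(\alpha_c;\gamma_1)\times G(\alpha_c;\gamma_2)$. These are exactly the
non-empty strata $V_\xi^s$ of length $2$. Each is irreducible, and
\begin{equation}\label{dimY}
\dim Y(\gamma_1,\gamma_2)=\beta(\gamma_1)+\beta(\gamma_2)+C_{21}-1
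=\beta(\gamma)-C_{12}.
\end{equation}

\begin{theorem}\label{flips}
Let $\alpha_c$ be a critical value for an arbitrary type $(n,d,k)$.

{\em (a)} The flip at $\alpha_c$ removes the disjoint subvarieties $V_\xi^-$
and inserts the disjoint subvarieties $V_\xi^+$, for all $\xi$ of length
$\ge2$. These are the fibrations over $Z_\xi$ of Proposition \ref{strata}.

{\em (b)} If $s$ is outer, the irreducible components of $G^s$ are the closures
of the $Y(\gamma_1,\gamma_2)$, one for each $s$-splitting. Their codimensions
are
$$
C_{12}=C_{21}+|\kappa\,(n_1k_2-n_2k_1)| .
$$

{\em (c)} If $\kappa\ne0$, the outer flip locus has codimension at least $2$.
Unless both flip loci are empty, the inner one has strictly larger dimension
than the outer one.
\end{theorem}

\begin{proof}
(a) holds by the definition of the $V^\pm_\xi$ and Proposition \ref{strata}.

(b): We claim that every $M\in G^s$ of length $N\ge3$ is a limit of points of
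$G^s$ of length $N-1$. For a Jordan--H\"older filtration of $M$ with factors
$\Sigma_1,\dots,\Sigma_N$, put $\nu_i=sk_i/n_i$. Choose the filtration so that
the number of pairs $i<j$ with $\nu_i<\nu_j$ is least. By stability, $\nu_1$ is
less than $sk/n$, which is a weighted mean of the $\nu_i$. So
$\nu_i<\nu_{i+1}$ for some $i$. The subquotient with factors
$\Sigma_i,\Sigma_{i+1}$ does not split, as otherwise we could exchange them and
lower the number of pairs. It is therefore $\alpha_c^s$-stable.

By Corollary \ref{survive} for the type $\gamma_i+\gamma_{i+1}$, the
$\theta$-stable points are dense in $R_{\gamma_i+\gamma_{i+1}}$. Write $M$ in
block triangular form, and let the diagonal block given by this subquotient
vary over $R_{\gamma_i+\gamma_{i+1}}$. The general member of this family is an
object of $\cC$ of length $N-1$, and it is $\alpha_c^s$-stable by openness.
This proves the claim.

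So the closures of the $Y(\gamma_1,\gamma_2)$ cover $G^s$. Every point in the
closure of $Y(\gamma_1,\gamma_2)$ has a subrepresentation of type $\gamma_1$,
which lies in $\cC$. Hence this closure meets no other
$Y(\gamma_1',\gamma_2')$. The codimension is given by \eqref{dimY} and
\eqref{skew}, since $C_{12}-C_{21}=\kappa n\rho(\gamma_1)\ge0$.

(c): Let $s$ be outer. If $G^s$ is empty, there is nothing to prove. For each
$s$-splitting we have $C_{12}>C_{21}\ge1$ by (b). So $(\gamma_2,\gamma_1)$ is a
$(-s)$-splitting, and $\dim Y(\gamma_2,\gamma_1)>\dim Y(\gamma_1,\gamma_2)$ by
\eqref{dimY}.
\end{proof}

\section{Determination of the moduli spaces}

Fix an integer $b\ge0$. Let $\cF$ be the class of direct sums of bundles
$\cO(c)$ with $0\le c\le b$, and $\cT$ the class of direct sums of the other
indecomposable Kronecker modules. Then $\Hom(\cT,\cF)=0$, and every Kronecker
module is $T\oplus F$ with $T\in\cT$, $F\in\cF$. So $(\cT,\cF)$ is a torsion
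pair. In particular $\cT$ is closed under quotients, and $\cF$ under submodules
and extensions.

Call a representation $M$ {\it $b$-reduced} if its Kronecker part lies in $\cF$
and $\Hom(M,\cF)=0$. For $\gamma=(n,d,k)$ put $V=\CC^k$ and $h=nb-d$. Let
$$
X_b(\gamma)\subset Gr(h,S_{b-1}\otimes V^*)\times Gr(h+n,S_b\otimes V^*)
$$
be the closed subscheme of pairs $(A,B)$ with $xA+yA\subset B$.

\begin{lemma}\label{reduced}
$X_b(\gamma)$ is a fine moduli space for $b$-reduced representations of type
$\gamma$ together with an identification $M_3=V$. If non-empty, it is smooth
and irreducible.
\end{lemma}

\begin{proof}
A representation with Kronecker part $E\in\cF$ is a map $V\otimes\cO\ra E$, and
$\Hom(M,\cO(c))$ is the kernel of $\Hom(E,\cO(c))\ra S_c\otimes V^*$. If this
kernel vanishes for $c=b$, it vanishes for all $c\le b$. Dualising, a
$b$-reduced representation gives a globally generated bundle $F=E^*(b)$, of
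rank $n$ and degree $h$, with a map $F\ra\cO(b)\otimes V^*$ which is injective
on sections. Conversely such an $F$ has no summand of degree $>b$, so it comes
from a $b$-reduced representation.

By section 2, these data are the same as Kronecker submodules
$$
(A,B)=\big(\Hom(E,\cO(b-1)),\ \Hom(E,\cO(b))\big)
$$
of $\cO(b)\otimes V^*$. In particular they have no non-trivial automorphisms.
Both constructions work in families. Hence the open set of $b$-reduced points
of $R_\gamma$ is a principal $GL_d\times GL_{d+n}$-bundle over $X_b(\gamma)$,
and the last assertion follows.
\end{proof}

For a subspace $U\subset V^*$ write $A_U=A\cap(S_{b-1}\otimes U)$ and
$B_U=B\cap(S_b\otimes U)$. The hypothesis of the next theorem can be achieved
for any non-critical $\alpha$ by a small change of $\alpha$.

\begin{theorem}\label{model}
Suppose $\mu_\alpha(\gamma)=b+\lambda$ with $0<\lambda<1$. Then
$G(\alpha;\gamma)$ is the geometric quotient by $PGL(V)$ of the set of
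$(A,B)\in X_b(\gamma)$ such that
$$
(1-\lambda)\dim A_U+\lambda\dim B_U<\alpha\dim U
\quad\mbox{for all }\ 0\ne U\subsetneq V^* .
$$
\end{theorem}

\begin{proof}
The function $\theta$ is positive on the non-zero modules of $\cT$ and negative
on those of $\cF$. So $\theta$-stable representations are $b$-reduced. It
remains to decide when a $b$-reduced $M=(E,V)$ is stable, that is, when
$\theta(M/M')>0$ for all $M'\neq0,M$.

Fix $W=M'_3\subset V$. Let $\overline M$ be the quotient of $M$ by the
subrepresentation generated by $W$, and $T\oplus F$ its Kronecker part. Then
$M/M'=\overline M/K$ for a Kronecker submodule $K$. Since $K/(K\cap T)\in\cF$
and $T/(K\cap T)\in\cT$, we have $\theta(K)\le\theta(T)$, with equality only
for $K=T$. Thus for given $W$ the minimum of $\theta(M/M')$ is attained only at
$M^W=\overline M/T$. For $W=0$ and $W=V$ this is $M$ and $0$ respectively. So
$M$ is stable if and only if $\theta(M^W)>0$ for all other $W$.

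Now $M^W$ is $b$-reduced. For $c\le b$, the maps from its bundle $F$ to
$\cO(c)$ are the maps $E\ra\cO(c)$ which kill $W$. Hence $M^W$ corresponds to
the pair $(A_U,B_U)$ with $U=W^\perp$. It has rank $n''=\dim B_U-\dim A_U$ and
degree $n''b-\dim A_U$, so that
$$
\theta(M^W)=\alpha\dim U-(1-\lambda)\dim A_U-\lambda\dim B_U .
$$
The theorem now follows from Lemma \ref{reduced}.
\end{proof}

\begin{cor}\label{Ge}
Suppose $k=1$, $d=na-t$ with $0\le t<n$, and $e\ge0$. Then $G_e$ is isomorphic
to the variety of pairs of spaces of binary forms
$$
A\subset S_{a+e-1},\quad B\subset S_{a+e},\quad xA+yA\subset B,
$$
with $\dim A=en+t$ and $\dim B=(e+1)n+t$. It has a paving by affine spaces.
\end{cor}

\begin{proof}
Here $b=a+e$, and there is no condition and no group in Theorem \ref{model}.
The action of $\CC^*$ which rescales $x$ fixes only the finitely many pairs
spanned by monomials. The Bia{\l}ynicki-Birula decomposition is the required
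paving.
\end{proof}

\section{Hodge polynomials}

Let $\epsilon(X)(u,v)$ be the Hodge--Deligne polynomial of $X$, and put $q=uv$.
It is additive for decompositions into locally closed subsets, and has degree
$2\dim X$. By a theorem of Katz \cite[Appendix]{hr}, if the points of a model
of $X$ over finite fields $\FF_q$ are counted by a polynomial in $q$, then this
polynomial is $\epsilon(X)$.

Write $\qb Nr=\epsilon(Gr(r,N))$ for the Gaussian binomial coefficient, which
is zero unless $0\le r\le N$. Define $P_b(0,d)=\delta_{d0}$ and
$$
P_b(n,d)=\qb{nb-d+n-1}{n-1}\,\qb{d-(n-1)b+1}{n}\qquad(n\ge1).
$$
The following count of Kronecker submodules is known \cite{sz,ce}. We include a
short proof.

\begin{lemma}\label{count}
$X_b(n,d,1)$ has $P_b(n,d)$ points over $\FF_q$.
\end{lemma}

\begin{proof}
Let $p_b(h,n)$ be the number of pairs with $\dim A=h$ and $\dim B=h+n$. Clearly
$p_b(h,0)=\delta_{h0}$. For $n\ge1$ we show that
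$p_b(h,n)=\qb{h+n-1}{n-1}\qb{b+1-h}{n}$, by induction from the trivial case
$b=-1$.

Set $y=1$, so that $S_{b-1}\subset S_b$. Then $p_b^*=p_b-p_{b-1}$ counts the
pairs with $B\not\subset S_{b-1}$. Send such a pair to
$(A',B')=(A\cap S_{b-2},B\cap S_{b-1})$. If $A=A'$, then $B/B'$ is any line of
$S_b/B'$ outside the hyperplane $S_{b-1}/B'$. If $A\ne A'$, then
$B'\not\subset S_{b-2}$, the line $A/A'$ is any line of $B'/A'$ outside the
hyperplane $(B'\cap S_{b-2})/A'$, and $B=B'+xA$. Hence
$$
p_b^*(h,n)=q^{b+1-h-n}\,p_{b-1}(h,n-1)+q^{n-1}\,p^*_{b-1}(h-1,n),
$$
where the last term is absent if $h=0$ or $b=0$. By induction and the
$q$-Pascal rules, the right hand side is
\begin{multline*}
q^{b+1-h-n}\qb{b-h}{n-1}
\left(\qb{h+n-2}{n-2}+q^{n-1}\qb{h+n-2}{n-1}\right)\\
=\qb{h+n-1}{n-1}\left(\qb{b+1-h}{n}-\qb{b-h}{n}\right).
\end{multline*}
(For $n=1$, read $\delta_{h0}$ for $\qb{h+n-2}{n-2}$.) This completes the
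induction.
\end{proof}

Together with Corollary \ref{Ge} this gives

\begin{cor}\label{product}
For $k=1$ and all $n$ and $e$,
$$
\epsilon(G_e)=\qb{(e+1)n+t-1}{n-1}\,\qb{a-t-(n-1)e+1}{n}.
$$
\end{cor}

This contains \cite[Proposition 6.8, Corollary 7.2, Proposition 7.3]{ln3}.

Now let $k\ge1$ be arbitrary. For $J\subset\{1,\dots,k-1\}$ let
$D_J=\sum q^{{\rm inv}(\tau)}$, where $\tau$ runs over the permutations of
$\{1,\dots,k\}$ with descent set $J$, and inv is the number of inversions. With
$\mu=\mu_\alpha(\gamma)$ and $b=\lfloor\mu\rfloor$, define
$$
\Phi(\alpha;\gamma)=\frac1{\prod_{i=2}^k(q^i-1)}
\sum_{\gamma_1+\dots+\gamma_k=\gamma}(-1)^{|J|}\,D_J\;
q^{\sum_{i<j}C_{ji}}\prod_{i=1}^kP_b(n_i,d_i).
$$
The sum is over the sequences $\gamma_i=(n_i,d_i,1)$ with $n_i,d_i\ge0$, and
$$
J=\{\,j:\ 1\le j<k,\ \theta(\gamma_1+\dots+\gamma_j)\ge0\,\}.
$$

We use formal series in symbols $z^\gamma$, $\gamma\in\Gamma$, with
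$z^\gamma z^{\gamma'}=z^{\gamma+\gamma'}$. Let
$\Exp g=\exp\big(\sum_{r\ge1}g(q^r,z^r)/r\big)$, and let $\Log$ be its inverse.
If $\mu\notin\ZZ$, put $w_\gamma=1$. If $\mu=b$, put $\omega=(1,b,0)$ and
$$
w_\gamma=\Exp\Big(\frac{q^{-\chi(\gamma,\omega)}-1}{1-q}\,z^\omega\Big).
$$

\begin{theorem}\label{hodge}
{\em (a)} If every $\alpha$-semistable system of type $\gamma$ is
$\alpha$-stable, in particular if $\gcd(n,d,k)=1$ and $\alpha$ is not critical,
then
$$
\epsilon(G(\alpha;\gamma))=\Phi(\alpha;\gamma).
$$

{\em (b)} For all rational $\alpha,\mu>0$,
$$
\sum_\gamma\epsilon(G(\alpha;\gamma))\,z^\gamma
=(1-q)\Log\Big(1+\frac1{1-q}\sum_\gamma
\Phi(\alpha;\gamma)\,w_\gamma z^\gamma\Big),
$$
where both sums are over the types with $n,k\ge1$, $d\ge0$ and
$\mu_\alpha(\gamma)=\mu$. Every $\epsilon(G(\alpha;\gamma))$ is a polynomial in
$uv$.
\end{theorem}

\begin{proof}
For a class $\cA$ of representations over $\FF_q$, put
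$[\cA]=\sum z^{\gamma(M)}/|{\rm Aut}\,M|$, summed over isomorphism classes.
Define a second product by
$$
z^{\gamma_1}*z^{\gamma_2}=q^{C_{21}}z^{\gamma_1+\gamma_2}.
$$
Inverses will be taken for $*$. We need two known facts.

The first is \cite[Lemma 3.3]{r2}: $[\cA']*[\cA'']$ is the series in which each
$M$ is counted as often as it has subrepresentations in $\cA'$ with quotient in
$\cA''$. The second concerns the class $\cC$ of $\theta$-semistable
representations:
\begin{equation}\label{MR}
[\cC]^{-1}=\Exp\Big(\frac1{1-q}\sum_{\gamma\ne0,\ \theta(\gamma)=0}
\epsilon(G(\alpha;\gamma))\,z^\gamma\Big).
\end{equation}
This is \cite[Theorem 4.1]{mr1}, where it is stated for the opposite product
(which has the same inverses) and for the numbers of absolutely stable
representations. By \cite{r2} these numbers are polynomials in $q$ which count
the points of the moduli spaces. So they are the Hodge polynomials, by Katz's
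theorem and Proposition \ref{quiver}.

{\it Step 1: reduction to $k=1$.} Let $\cR$ be the class of $b$-reduced
representations and $\cV$ the class of those with $M_1=M_2=0$. The
representations with Kronecker part in $\cF$ are counted by $[\cF]*[\cV]$. As
$\cF$ is closed under subobjects and extensions, every $M$ has a unique
subrepresentation $M'$ with $\Hom(M',\cF)=0$ and $M/M'\in\cF$. The Kronecker
part of $M$ lies in $\cF$ if and only if that of $M'$ does. Hence
\begin{equation}\label{conj}
[\cF]*[\cV]=[\cR]*[\cF].
\end{equation}
Put $\sigma=(0,0,1)$ and $\varphi_k=\prod_{i=1}^k(q^i-1)$. Since
$(z^\sigma)^{*k}=q^{-k(k-1)/2}z^{k\sigma}$, we have
$[\cV]=\sum_k(z^\sigma)^{*k}/\varphi_k$. By \eqref{conj},
\begin{equation}\label{power}
[\cR]=\sum_{k\ge0}\frac{P^{*k}}{\varphi_k},\qquad
P=[\cF]*z^\sigma*[\cF]^{-1}.
\end{equation}
Compare the terms with $k=1$, using Lemma \ref{count} and Lemma \ref{reduced}
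(whose proof works over $\FF_q$). This gives $P=\sum P_b(n,d)z^{(n,d,1)}$.

{\it Step 2: a factorisation.} Call a series {\it positive} ({\it negative}) if
it is $1$ plus terms with $\theta>0$ ($\theta<0$). The series of either kind
form a group under $*$. By the Harder--Narasimhan filtration for the slope
$\theta/\dim$, the series of all representations is a product
$(\mbox{positive})*[\cC]*(\mbox{negative})$. It also equals
$[\cT]*[\cF]*[\cV]=[\cT]*[\cR]*[\cF]$. Now $[\cT]$ is positive, and $[\cF]$
has only terms with $\theta\le0$. Let $L$ be the part of $[\cF]$ with
$\theta=0$. We obtain
\begin{equation}\label{factor}
[\cR]=\Lambda_+*[\cC]*L^{-1}*\Lambda_-
\end{equation}
with $\Lambda_+$ positive and $\Lambda_-$ negative. Here $L=1$ if
$\mu\notin\ZZ$, and $L=\sum_rz^{r\omega}/|GL_r(\FF_q)|$ if $\mu=b$.

{\it Step 3: inversion} (compare \cite{r1}). Let $[\cR]_\eta$ be the term of
type $\eta$ in $[\cR]$. Put
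$$
\Psi=\sum(-1)^r\,[\cR]_{\eta_1}*\dots*[\cR]_{\eta_r},
$$
summed over $r\ge0$ and the sequences of non-zero types with
$\theta(\eta_1+\dots+\eta_j)\ge0$ for all $j\le r$. In $\Psi*[\cR]$ the
non-constant terms with $\theta\ge0$ cancel in pairs, so this series is
negative. By \eqref{factor},
$$
\Psi*\Lambda_+*[\cC]*L^{-1}=\Psi*[\cR]*\Lambda_-^{-1}.
$$
The left side has only terms with $\theta\ge0$ and the right side is negative.
So both are $1$, and the part $\Psi_0$ of $\Psi$ with $\theta=0$ satisfies
\begin{equation}\label{key}
\Psi_0=L*[\cC]^{-1}.
\end{equation}

Substitute \eqref{power} into $\Psi_0$. A sequence
$(\gamma_1,\dots,\gamma_k)$ occurs once for each way of cutting it into blocks
at a subset $J'$ of $J$. If the blocks have lengths $l_1,\dots,l_r$, the
coefficient is $(-1)^{|J'|+1}/\varphi_{l_1}\cdots\varphi_{l_r}$. The
$q$-multinomial coefficient $\varphi_k/\varphi_{l_1}\cdots\varphi_{l_r}$ equals
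$\sum_{J''\subset J'}D_{J''}$ \cite[Example 2.2.5]{st}. By inclusion and
exclusion the coefficients add up to $-(-1)^{|J|}D_J/\varphi_k$. Therefore
\begin{equation}\label{Psi}
\Psi_0=1+\frac1{1-q}\sum_\gamma\Phi(\alpha;\gamma)z^\gamma .
\end{equation}

{\it Step 4: conclusion.} In case (a), $\gamma$ is not a sum of two or more
types of $\theta$-stable representations. By \eqref{MR}, the coefficient of
$z^\gamma$ on the right of \eqref{key} is then
$\epsilon(G(\alpha;\gamma))/(1-q)$. Comparison with \eqref{Psi} proves (a).

If $\mu\notin\ZZ$, there is no $\theta$-stable representation with $k=0$, and
(b) follows from \eqref{MR}, \eqref{key} and \eqref{Psi}. If $\mu=b$, the only
one is $\cO(b)$. It contributes to \eqref{MR} the factor
$\Exp(z^\omega/(1-q))$, which equals $L^{-1}$ by Euler's identities for the
$q$-exponential. Moreover
$$
L^{-1}*z^\gamma
=\Exp\Big(\frac{q^{-\chi(\gamma,\omega)}z^\omega}{1-q}\Big)z^\gamma
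=\Exp\Big(\frac{z^\omega}{1-q}\Big)w_\gamma z^\gamma .
$$
Cancelling the common factor in $[\cC]^{-1}=L^{-1}*\Psi_0$ gives (b).
\end{proof}

\section{Variation of the Betti numbers}

We return to the notation of section 3. Write $b_i(\alpha)$ for the $i$-th
intersection Betti number of $\tG(\alpha;\gamma)$. In the situation of Theorem
\ref{hodge}(a) this is the ordinary Betti number of $G(\alpha;\gamma)$.

\begin{lemma}\label{small}
Suppose $G(\alpha_c;\gamma)\ne\emptyset$. Then
$b_i(\alpha_c)\le b_i(\alpha_c^s)$ for all $i$ and both signs $s$, with
equality if $s$ is outer.
\end{lemma}

\begin{proof}
The projective map $\pi:\tG(\alpha_c^s;\gamma)\ra\tG(\alpha_c;\gamma)$ is an
isomorphism over $G(\alpha_c;\gamma)$. So the inequality follows from the
decomposition theorem \cite{bbd}.

Let $s$ be outer. If $\gcd(n,d,k)=1$, Lemma \ref{estimate} says that $\pi$ is a
small resolution, and equality follows. In general we add a framing, as in
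\cite{mer}. Consider the pairs $(M,v)$, where $M\in R_\gamma$ is
$\alpha_c^s$-semistable and $0\ne v\in M_2$ lies in no proper subsystem of the
same $\alpha_c^s$-slope. By \cite{er}, $GL_\gamma$ acts freely on these, and the
quotient $\widehat G$ is a smooth variety, projective over
$\tG(\alpha_c^s;\gamma)$. Its fibre over a stable point is $\PP^r$, where
$r=d+n-1$.

Write $\beta=\beta(\gamma)$. By the decomposition theorem, the top cohomology
of these fibres makes the intersection complex $IC$ of
$\tG(\alpha_c^s;\gamma)$ a summand of the direct image of
$\QQ_{\widehat G}[\beta+2r]$. The fibre of $\widehat G$ over $p\in Z_\xi$ has
dimension at most $f+r$, with $f$ as in Lemma \ref{estimate}. Hence the stalk
of $R\pi_*IC$ at $p$ lies in degrees $\le2f-\beta$. By that lemma,
$2f-\beta<-\dim Z_\xi$ whenever $\xi$ has length $\ge2$. So $R\pi_*IC$
satisfies the strict support condition. It is also self-dual and equals
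$\QQ[\beta]$ on $G(\alpha_c;\gamma)$. It is therefore the intersection complex
of $\tG(\alpha_c;\gamma)$.
\end{proof}

The set $I$ of $\alpha$ with $G(\alpha;\gamma)\ne\emptyset$ is an open
interval, because $R_\gamma$ is irreducible and the stability conditions are
linear in $\alpha$. For $n=2$, $k=1$, part (a) of the next theorem is
\cite[Corollary 6.7]{ln3}.

\begin{theorem}\label{variation}
Let $\gamma=(n,d,k)$ be any type with $n,k\ge1$.

{\em (a)} Suppose that the flip loci at $\alpha_c$ are not both empty. Then
$\epsilon(G(\alpha_c^+;\gamma))=\epsilon(G(\alpha_c^-;\gamma))$ if and only if
$(2n-k)\alpha_c=d+n$.

{\em (b)} Each $b_i(\alpha)$ is non-decreasing on the part of $I$ where
$(2n-k)\alpha\le d+n$, and non-increasing on the part where
$(2n-k)\alpha\ge d+n$.

{\em (c)} Suppose that $\gcd(n,d,k)=1$, that $(2n-k)\alpha_c\ne d+n$ and that
the flip loci are not both empty. Then passing from the outer to the inner side
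adds to the Hodge polynomial a non-zero polynomial with non-negative
coefficients.
\end{theorem}

\begin{proof}
(a): The difference of the two polynomials is $\epsilon(G^+)-\epsilon(G^-)$. If
$\kappa\ne0$, this is non-zero by Theorem \ref{flips}(c).

Suppose $\kappa=0$. Let $\cC_\nu^\pm$ consist of $0$ and the objects of $\cC$
with $k'/n'=\nu$ which are semistable in $\cC$ for the slope $\pm k'/n'$. By the
Harder--Narasimhan filtration, $[\cC]$ is an ordered $*$-product of the
$[\cC_\nu^+]$, and also of the $[\cC_\nu^-]$. By \eqref{skew} all these series
commute. Different $\nu$ involve different types, so induction on the rank
gives $[\cC_\nu^+]=[\cC_\nu^-]$ for each $\nu$. By \eqref{MR} for the
non-critical value $\alpha_c^\pm$, the polynomial
$\epsilon(G(\alpha_c^\pm;\gamma))$ is obtained from the terms of rank $\le n$
in $[\cC^\pm_{k/n}]$, by a rule which is the same for both signs. So the two
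polynomials agree.

(b): The sign $-$ is outer when $(2n-k)\alpha_c\le d+n$, and the sign $+$ is
outer when $(2n-k)\alpha_c\ge d+n$. Apply Lemma \ref{small} at each critical
value in $I$.

(c): Both spaces are smooth and projective, and their Hodge polynomials are
polynomials in $uv$. The coefficients are therefore Betti numbers. If
$\alpha_c\in I$, use Lemma \ref{small} and (a). Otherwise the outer space is
empty by Corollary \ref{survive}.
\end{proof}

\section{Coherent systems with $k=2$}

Suppose that $k=2$, that $n$ and $d$ are not both even and that $\alpha$ is not
critical. Since $D_\emptyset=1$ and $D_{\{1\}}=q$, Theorem \ref{hodge} becomes
$$
\epsilon(G(\alpha;n,d,2))=\sum\frac{q^{C_{21}}-q^{C_{12}+1}}{q^2-1}\,
P_b(n_1,d_1)\,P_b(n_2,d_2),
$$
summed over the decompositions $(n,d,2)=(n_1,d_1,1)+(n_2,d_2,1)$ with
$\theta(n_1,d_1,1)<0$. For the type $(3,6,2)$ one finds the following even
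Betti numbers.
$$
\begin{array}{c|ccccccc}
 & b_0&b_2&b_4&b_6&b_8&b_{10}&b_{12}\\ \hline
0<\alpha<3/2 &1&1&3&3&3&1&1\\
3/2<\alpha<3 &1&2&5&5&5&2&1\\
3<\alpha<6 &1&1&2&2&2&1&1
\end{array}
$$
For $\alpha>6$ the sum is zero. The value $(d+n)/(2n-k)=9/4$ lies in the middle
interval, in agreement with Theorem \ref{variation}.

\section{Comments}

\subsection{} Describing sheaves on $\PP^1$ by Kronecker modules is classical,
and quiver descriptions close to Proposition \ref{quiver} are used in linear
systems theory \cite{ba}. Given that proposition, the formula of \cite{r1}
already expresses the Betti numbers in the coprime case as a sum over ordered
decompositions of $(d,d+n,k)$, with up to $2d+n+k$ parts. Theorem \ref{hodge}
carries out the summation over the Kronecker directions. Only $k$ parts remain,
and for $k=1$ a single product. The identity \eqref{conj} is modelled on the
wall-crossing formula of \cite{mr2}.

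\subsection{} The embedding of $X_b(\gamma)$ follows the pattern of Str{\o}mme's
embedding of Quot schemes on $\PP^1$ \cite{str}. That stable pairs are
quotients in a tilted category is the point of view of \cite{ro}. The varieties
$X_b(n,d,1)$, their cells and their Betti numbers have been studied as quiver
Grassmannians \cite{ce,sz} and as families of graded ideals of $\CC[x,y]$
\cite{iy}. What Corollaries \ref{Ge} and \ref{product} add is that these
varieties are the spaces $G_e$.

\subsection{} By \eqref{skew}, the value of $\alpha$ with $\kappa=0$ is the one
for which $\theta$ is proportional to $\chi(\gamma,\cdot)-\chi(\cdot,\gamma)$,
the weight of the anticanonical bundle. In the coprime case the weak
inequalities of Theorem \ref{variation} are thus what one expects from the
general theory of derived categories under variation of quotients
\cite{bfk,hl}. That theory is not used here.

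\subsection{} On the inner side of a flip, Theorem \ref{flips} gives a
stratification of the flip locus, but we have not determined which strata are
dense in its components. The proof of part (b) does not apply there, since
Corollary \ref{survive} fails for the inner sign.

\end{document}
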